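# A short proof of the dwell-time theorem for infinite dimensional impulsive systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dashkovskiy and Slynko found a dwell-time condition for input-to-state stability (ISS) of impulsive systems whose flow and jumps may both be unstable. We give a short, self-contained proof of their theorem. It rests on one inequality between consecutive post-jump states, valid for every solution and every input. Iterating this inequality gives the ISS estimate in closed form.

## 1 Introduction

Impulsive systems are hybrid systems in which a continuous motion is interrupted by jumps at prescribed times. Their stability depends on the spacing of the jumps, and integral dwell-time conditions expressing this can be found in [12]. Disturbances were treated in the ISS framework in [8]. The work [4] covers Banach spaces and nonlinear rates, provided that the flow or the jump map is stabilizing. The work [9] reduces ISS of finite dimensional systems to stability of scalar comparison systems.

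Several approaches allow both parts of the dynamics to be unstable. Higher order derivatives of Lyapunov functions are used in [6], and time-varying Lyapunov functions in [1, 2]. For linear systems on Banach spaces see also [3]. Our subject is Theorem 1 of Dashkovskiy and Slynko [5], which combines a Lyapunov function $V$ with a Chetaev-type function $W$.

The only proof of that theorem known to us is the one in [5]. It first shows that $V$ decays from jump to jump outside a ball determined by the input, using three cases and the time at which $W$ changes sign. It then shows that the solution enters the ball, and controls later excursions by six auxiliary bounds. Finally, it builds a $\mathcal{KL}$ function by interpolation and attaches the initial interval by a separate proposition. The proofs of the related results in [1, 4, 9] also cut the solution at its first entrance into such a set.

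Two observations remove most of this work.

* If an arc between two jumps meets the ball, the next post-jump state is bounded in terms of the input alone. If it does not, a rescaled $V$ contracts by a fixed factor. One recursion covers both possibilities, so entrance times and excursions need not be studied.
* An arc should be classified by its *end* point. If $W<0$ there, then $W<0$ on the whole arc. Otherwise the weaker bound on $\dot V$ suffices, and that bound holds for either sign of $W$. So the crossing time is not needed.

The individual tools are known. The barrier role of $W$, the integration of the rates and the function $\min\{\varphi_1(s),\varphi_2(s),s\}$ are taken from [5], where the integration follows [4, 12]. Exponential rescaling of Lyapunov functions appears in [11]. One-step inequalities with a maximum are standard for discrete-time ISS, see [7], and the passage from sampled to continuous estimates follows the idea of [10]. No result of these papers is used in the proof.

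The proof is given in Section 4. A planar example in Section 5 explains how the hypotheses of [5] must be read.

## 2 Preliminaries

Let $\mathcal P$ be the class of continuous functions $\mathbb R_+\to\mathbb R_+$ that vanish exactly at $0$. Its strictly increasing members form $\mathcal K$, and the unbounded members of $\mathcal K$ form $\mathcal K_\infty$. A continuous function $\beta(s,t)$ belongs to $\mathcal{KL}$ if it is of class $\mathcal K$ in $s$ and decreases to $0$ as $t\to\infty$. We write $a\vee b=\max\{a,b\}$ and
$$D^+f(t)=\limsup_{h\to0+}\frac{f(t+h)-f(t)}h .$$

We need two calculus facts about a continuous function $f:[b,c]\to\mathbb R$. Their short proofs are in the Appendix.

**(D1)** If $D^+f>0$ at every zero of $f$ in $[b,c)$ and $f(c)<0$, then $f<0$ on $[b,c]$.

**(D2)** If $f>0$ on $[b,c]$ and $D^+f\le\lambda\varphi(f)$ on $[b,c)$, where $\varphi\in\mathcal P$ and $\lambda\in\mathbb R$, then
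$$\int_{f(b)}^{f(c)}\frac{ds}{\varphi(s)}\le\lambda(c-b).$$

## 3 Stability notions

We recall the setting of [5], listing only the properties that we use. The state space $X$ is a normed space. The inputs $d_1:\mathbb R\to U_1$ and $d_2:\mathbb Z_+\to U_2$ take values in nonempty subsets of normed spaces. They belong to signal spaces $\mathcal U_1$ and $\mathcal U_2$, in which the norm of a signal bounds the norms of its values. The shifts $\mathcal S_sd_1=d_1(\cdot+s)$ preserve $\mathcal U_1$ and do not increase the norm. Throughout,
$$d:=\|d_1\|_{\mathcal U_1}\vee\|d_2\|_{\mathcal U_2}.$$

**Definition 1.** An impulsive system $\Sigma$ consists of a strictly increasing unbounded sequence $\mathcal E=\{\tau_k\}_{k\ge0}$, a jump map $g:X\times U_2\to X$ and a flow $\phi_c$. Each arc $y(t)=\phi_c(t,t_0,x,d_1)$ is continuous, starts at $y(t_0)=x$ and exists beyond the next impulse time. Wherever both sides are defined,
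$$y(t)=\phi_c(t-s,0,y(s),\mathcal S_sd_1),\qquad t_0\le s\le t. \tag{1}$$
The solution $\phi(t)=\phi(t,t_0,x,d_1,d_2)$ starts at $x$, is left-continuous and follows the flow between impulse times. At each $\tau_k\ge t_0$ it restarts from $\phi(\tau_k^+)=g(\phi(\tau_k),d_2(k))$.

**Assumption 1.** There are $\xi,\eta\in\mathcal K_\infty$ and, for each $\tau\ge0$, functions $\xi_\tau,\eta_\tau\in\mathcal K_\infty$ such that for all states and inputs
$$\begin{aligned}\|\phi_c(t,0,x,d_1)\|&\le\xi_\tau(\|x\|)+\eta_\tau(\|d_1\|_{\mathcal U_1}),\qquad t\in[0,\tau],\\ \|g(x,d_2(k))\|&\le\xi(\|x\|)+\eta(\|d_2\|_{\mathcal U_2}).\end{aligned}\tag{2}$$

**Definition 2.** The system $\Sigma$ is ISS if for every $t_0$ there are $\beta_{t_0}\in\mathcal{KL}$ and $\gamma_{t_0}\in\mathcal K_\infty$ such that for all states and inputs
$$\|\phi(t,t_0,x,d_1,d_2)\|\le\beta_{t_0}(\|x\|,t-t_0)+\gamma_{t_0}(d),\qquad t\ge t_0 .$$

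**Definition 3.** A continuous $V:X\to\mathbb R_+$ is an ISS-Lyapunov function if there are a continuous $W:X\to\mathbb R$, functions $\alpha_1\le\alpha_2$ and $\chi$ in $\mathcal K_\infty$, and $\varphi_1,\varphi_2,\psi_1,\psi_2\in\mathcal P$ with the following properties. First,
$$\alpha_1(\|x\|)\le V(x)\le\alpha_2(\|x\|),\qquad x\in X. \tag{3}$$
Second, whenever $u\in U_1$, $\mu\in U_2$ and $\|x\|\ge\chi(\|u\|\vee\|\mu\|)$,
$$W(x)\le0\ \Rightarrow\ \dot V(x,u)\le-\varphi_1(V(x)),\quad V(g(x,\mu))\le\psi_1(V(x)), \tag{4}$$
$$W(x)\ge0\ \Rightarrow\ \dot V(x,u)\le\varphi_2(V(x)),\quad V(g(x,\mu))\le\psi_2(V(x)), \tag{5}$$
$$W(x)=0,\ x\ne0\ \Rightarrow\ \dot W(x,u)>0. \tag{6}$$

The dots denote Lie derivatives, and the bounds on them are understood to hold along solutions. Precisely, let $y$ be an arc driven by $d_1$, and put $v=V\circ y$ and $w=W\circ y$. Then at each time with $\|y(t)\|>\chi(d)$,
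$$\begin{aligned}w\le0\ &\Rightarrow\ D^+v\le-\varphi_1(v),\\ w\ge0\ &\Rightarrow\ D^+v\le\varphi_2(v),\\ w=0\ &\Rightarrow\ D^+w>0.\end{aligned}\tag{7}$$

**Remark 1.** The proof of Lemma 1 in [5] uses the hypotheses in exactly the form (7), for all inputs. The printed definitions there have $u\ne0$ in place of $x\neq0$ in (6), and they write the Lie derivative for constant inputs only. Section 5 shows that the theorem is false if either restriction is taken literally. The further requirements of [5], that $W(0)=0$ and that both sets $\{\pm W\ge0\}$ be nonempty, are not needed.

## 4 Main result

**Theorem 1** ([5, Theorem 1]). *Suppose that $\Sigma$ satisfies Assumption 1 and has an ISS-Lyapunov function. Let $\theta_1\le\theta_2$ and $\delta>0$ be such that for every $a>0$*
$$\int_a^{\psi_1(a)}\frac{ds}{\varphi_1(s)}\le\theta_1-\delta,\qquad \int_{\psi_2(a)}^a\frac{ds}{\varphi_2(s)}\ge\theta_2+\delta. \tag{8}$$
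*If $\theta_1\le\tau_{k+1}-\tau_k\le\theta_2$ for all $k\in\mathbb Z_+$, then $\Sigma$ is ISS.*

We introduce some notation, prove a one-step inequality and then iterate it.

Fix $t_0,x,d_1,d_2$. Let $t_1<t_2<\dots$ be the impulse times in $[t_0,\infty)$, and put $\theta=\theta_2\vee(t_1-t_0)$ and $r=d\vee\chi(d)$. Set $x_0=x$ and $x_k=\phi(t_k^+)$ for $k\ge1$. The solution consists of the arcs
$$y_k(t)=\phi_c(t,t_k,x_k,d_1),\qquad t\in[t_k,t_{k+1}],$$
each of duration at most $\theta$. By (1) and (2),
$$\|y_k(t)\|\vee\|x_{k+1}\|\le\kappa(\|y_k(s)\|\vee d),\qquad t_k\le s\le t\le t_{k+1}, \tag{9}$$
where $\kappa=\mathrm{id}+\omega+\xi\circ\omega+\eta$ and $\omega=\xi_\theta+\eta_\theta$.

Define $H(0)=0$ and
$$H(a)=\exp\int_1^a\frac{ds}{\min\{\varphi_1(s),\varphi_2(s),s\}},\qquad a>0 .$$
The integrand is continuous and at least $1/s$, so $H\in\mathcal K_\infty$. Put $L=H\circ V$ and $\rho=H\circ\alpha_2\circ\kappa$.

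**Lemma 1.** *For every $k\ge1$,*
$$L(x_{k+1})\le\max\{e^{-\delta}L(x_k),\ \rho(r)\}. \tag{10}$$

**Proof.** If $\|y_k(s)\|\le r$ for some $s\in[t_k,t_{k+1}]$, then (9) and (3) give $L(x_{k+1})\le\rho(r)$.

Otherwise $v=V\circ y_k$ is positive, and $v$ and $w=W\circ y_k$ satisfy (7) along the whole arc. Put $p=v(t_k)$ and $a=v(t_{k+1})$. Let $i=1$ if $w(t_{k+1})<0$, and $i=2$ otherwise. By (4) or (5), $V(x_{k+1})\le\psi_i(a)$.

If $i=1$, then $w<0$ on the whole arc by (D1), so $D^+v\le-\varphi_1(v)$. Now (D2) and (8) give
$$\int_{\psi_1(a)}^p\frac{ds}{\varphi_1(s)}=\int_a^p\frac{ds}{\varphi_1(s)}-\int_a^{\psi_1(a)}\frac{ds}{\varphi_1(s)}\ge\theta_1-(\theta_1-\delta)=\delta .$$

If $i=2$, we use $D^+v\le\varphi_2(v)$, which holds for either sign of $w$ because $-\varphi_1\le\varphi_2$. Now (D2) and (8) give
$$\int_{\psi_2(a)}^p\frac{ds}{\varphi_2(s)}=\int_{\psi_2(a)}^a\frac{ds}{\varphi_2(s)}-\int_p^a\frac{ds}{\varphi_2(s)}\ge(\theta_2+\delta)-\theta_2=\delta .$$

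In both cases it follows that $\psi_i(a)<p$. Since the integrand defining $H$ is at least $1/\varphi_i$, we get $\ln H(p)-\ln H(\psi_i(a))\ge\delta$. Hence
$$L(x_{k+1})\le H(\psi_i(a))\le e^{-\delta}H(p)=e^{-\delta}L(x_k).\qquad\blacksquare$$

**Proof of Theorem 1.** By (3) and (9), both $L(x_0)$ and $L(x_1)$ are at most $\rho(\|x\|)\vee\rho(r)$. Induction with (10) gives
$$L(x_k)\le\max\{e^{-\delta(k-1)}\rho(\|x\|),\ \rho(r)\},\qquad k\ge0 .$$

Given $t\ge t_0$, choose $k$ with $t\in[t_k,t_{k+1}]$ and $\phi(t)=y_k(t)$. Put $\sigma=\kappa\circ(H\circ\alpha_1)^{-1}$. From (9), (3) and $H(\alpha_1(d))\le\rho(r)$ we obtain
$$\|\phi(t)\|\le\kappa(\|x_k\|\vee d)\le\sigma\big(L(x_k)\vee\rho(r)\big).$$
Since $t-t_0\le(k+1)\theta$, this yields
$$\|\phi(t)\|\le\max\Big\{\sigma\big(e^{2\delta-\delta(t-t_0)/\theta}\rho(\|x\|)\big),\ \sigma\big(\rho(d\vee\chi(d))\big)\Big\}. \tag{11}$$
The functions $\sigma,\rho\in\mathcal K_\infty$ do not depend on $x$, $d_1$ or $d_2$. So the first term is a $\mathcal{KL}$ function of $(\|x\|,t-t_0)$, and the second is a $\mathcal K_\infty$ function of $d$. $\blacksquare$

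**Remark 2.** The two comparison functions in (11) depend on $t_0$ and $\mathcal E$ only through $\theta$, and $\theta=\theta_2$ whenever $t_0\ge\tau_0-\theta_2$. The estimate is therefore uniform over all such initial times and all admissible impulse sequences, which is more than [5, Theorem 1] states. The first term is also of class $\mathcal{KL}$ in $(\|x\|,t)$, the variables used in [5].

## 5 A planar example

This section justifies Remark 1 and plays no part in the proof. Let $X=\mathbb R^2$ with polar coordinates $(R,\vartheta)$, let $U_1=U_2=\mathbb R$, and let $\tau_k=k$. Take bounded piecewise affine functions $d_1$ and bounded sequences $d_2$ as inputs, with supremum norms. The flow fixes the origin and is given elsewhere by
$$\dot R=2R\cos\vartheta,\qquad \dot\vartheta=\begin{cases}2\pi,&t\in S,\\-\sin\vartheta,&t\notin S.\end{cases}$$
We consider two choices of $S$:

(a) $S=\{t:d_1(t)=0\}$;

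(b) $S=\{t:d_1'(t)\text{ exists and is nonzero}\}$.

Put $V=R$ and $W=R(1+2\cos\vartheta)$. Let $g(x,\mu)=x$ if $W(x)<0$, and $g(x,\mu)=0$ otherwise. Both systems satisfy the axioms of [5], and Assumption 1 holds because $\dot R\le2R$ and $\|g(x,\mu)\|\le\|x\|$.

Since $\dot V=W-V\le2V$, conditions (3)–(5) hold with $\alpha_1=\alpha_2=\chi=\mathrm{id}$ and
$$\varphi_1(s)=\psi_1(s)=s,\qquad\varphi_2(s)=2s,\qquad\psi_2(s)=e^{-4}s .$$
Condition (8) holds with $\theta_1=\theta_2=\delta=1$. If $W(x)=0$, $x\ne0$ and $\dot\vartheta=-\sin\vartheta$, then $\dot W=2R\sin^2\vartheta=3R/2>0$. Thus (6) holds for all nonzero constant inputs in case (a), and for all constant inputs in case (b).

Now take $d_2=0$, with $d_1=0$ in case (a) and a triangular wave $d_1$ in case (b). Then $\dot\vartheta=2\pi$ almost everywhere, so the flow over one time unit is the identity. The jump map fixes every point $(R_0,\pi)$. Hence one bounded input produces periodic solutions of arbitrarily large norm, and neither system is ISS.

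## 6 Conclusions

The dwell-time theorem of [5] follows from the single recursion (10). Assumption 1 handles the arcs that meet the ball determined by the input, and the dwell-time conditions give a contraction on all other arcs. The argument requires neither monotonicity of the rates $\varphi_i,\psi_i$ nor continuity of the jump map, and it yields the explicit bound (11).

## 7 Appendix

### 7.1 Proof of (D1)

Suppose that $f\ge0$ somewhere, and let $t$ be the last such point. Then $t<c$, $f(t)=0$ and $f<0$ on $(t,c]$. Hence $D^+f(t)\le0$, a contradiction. $\blacksquare$

### 7.2 Proof of (D2)

Put $h(t)=\int_{f(b)}^{f(t)}ds/\varphi(s)$. The mean value theorem for integrals gives $D^+h=D^+f/\varphi(f)\le\lambda$. For $\varepsilon>0$, the function $q(t)=(\lambda+\varepsilon)(t-b)-h(t)$ satisfies $q(b)=0$ and $D^+q\ge\varepsilon$. By (D1), $q(c)\ge0$. Now let $\varepsilon\to0$. $\blacksquare$
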